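\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\title[Specializations and topologies of division rings]{Specializations and topologies of division rings with finite center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be an infinite division ring, whose center may be finite. We prove that (i) for every square matrix $A$ over $D$ there exists $y\in D$ such that $A-yI$ is invertible; (ii) if $D$ is infinite-dimensional over its center, then $D$ has the specialization property, which means that every full matrix of generalized polynomials over $D$ is invertible for some values of the variables in $D$; (iii) if $D$ is countable, then it carries a non-discrete metrizable topology in which addition, multiplication and inversion are continuous. Statement (ii) removes the assumption of an infinite center from Cohn's Specialization Lemma, and (iii) solves Markov's topologization problem for countable division rings.
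\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a division ring with center $k$ and let $X=\{x_1,\dots,x_s\}$ be a finite set of variables. The ring $D_k\langle X\rangle$ of {\em generalized polynomials} is the coproduct of the $k$-algebra $D$ and the free algebra $k\langle X\rangle$. An $n\times n$ matrix over a ring is {\em full} if it is not the product of an $n\times m$ matrix and an $m\times n$ matrix with $m<n$. We say that $D$
\begin{itemize}
\item is {\em centrally infinite} if $\dim_kD$ is infinite;
\item has the {\em specialization property} if for every $s$ and every full matrix $A$ over $D_k\langle x_1,\dots,x_s\rangle$ there exists $a\in D^s$ such that $A(a)$ is invertible;
\item is {\em topologizable} if it admits a non-discrete Hausdorff ring topology in which the inversion is continuous on $D\setminus\{0\}$.
\end{itemize}
A division ring of finite dimension over its center satisfies a polynomial identity, so only centrally infinite division rings can have the specialization property. The Specialization Lemma of Cohn \cite{Cohn72}, \cite[\S6.2]{Cohn} gives the converse for division rings with {\em infinite center}. This lemma is the matrix form of the theorem on generalized rational identities, which goes back to Amitsur \cite{Am} and Bergman \cite{Berg} and was extended to subnormal subgroups by Chiba \cite{Chiba}. All these results assume that the center is infinite, because their proofs introduce a central variable and afterwards assign a suitable central value to it.

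Cohn asked whether this assumption can be omitted, see \cite[\S6.2]{Cohn}. Infinite division rings with finite center do exist: if $\sigma$ is the Frobenius automorphism of $\overline{\IF}_p$, then the division ring of fractions of $\overline{\IF}_p[z;\sigma]$ has center $\IF_p$. The difficulty is already present for the matrix $A-xI$, where $A$ is a square matrix over $D$. An element $y\in D$ is called a {\em singular} (or {\em left}) {\em eigenvalue} of $A$ if $A-yI$ is not invertible. Only finitely many singular eigenvalues are central, but even a $2\times2$ quaternion matrix can have infinitely many non-central ones. So, in this special case the question is whether the singular eigenvalues of one matrix can exhaust an infinite division ring.

The same question arises in the topologization problem, which was posed by Markov for groups. Ol'shanskii \cite{Ol} found a countably infinite group whose only Hausdorff group topology is discrete. In contrast, Kiltinen \cite{Kil} proved that infinite commutative fields are topologizable, and Arnautov \cite{Arn} constructed a non-discrete Hausdorff ring topology on every countably infinite ring. The latter theorem does not give the continuity of the inversion, and singular eigenvalues are an obstruction to obtaining it. Indeed, the invertible matrices over a Hausdorff topological division ring form an open set. If all nonzero elements were singular eigenvalues of $A$, then $\{y:I-yA\mbox{ is invertible}\}=\{0\}$ would be open.

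Our main result answers these questions.

\begin{theorem}\label{t:main} Let $D$ be an infinite division ring.
\begin{enumerate}
\item For every square matrix $A$ over $D$ there exists $y\in D$ such that $A-yI$ is invertible.
\item If $D$ is centrally infinite, then $D$ has the specialization property.
\item If $D$ is countable, then $D$ is topologizable.
\end{enumerate}
\end{theorem}

The case of an infinite center follows by classical methods. The contribution of this paper is the case of a finite center which, to the best of our knowledge, was open. We replace the choice of a central value by averaging over a large finite vector space.

The classical results that we use are stated in Section~\ref{s:prel}, and two standard linearization lemmas are recalled in Section~\ref{s:lin}. In Section~\ref{s:null} we bound the average nullity of a linear family of matrices by the nullity of a single matrix over a ring of truncated polynomials. In Section~\ref{s:small} we find linear forms for which this bound is arbitrarily small. These two ingredients give Descent Lemma~\ref{l:descent}, from which we deduce Theorem~\ref{t:full}, a detailed form of Theorem~\ref{t:main}. Section~\ref{s:final} contains some questions.

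\section{Preliminaries}\label{s:prel}

We put $\w=\{0,1,2,\dots\}$ and $\IN=\w\setminus\{0\}$. Matrices over a division ring $E$ act on columns, which form a right vector space over $E$. The dimension of the kernel of a matrix or a linear operator $M$ is denoted by $\nul(M)$. The nullity of a matrix does not change when $E$ is replaced by a larger division ring. In particular, the invertibility of a square matrix does not depend on the division ring over which it is considered.

Let $D$ be a division ring with center $k$, and $X=\{x_1,\dots,x_s\}$. If $E$ is a $k$-algebra containing $D$, then every $a\in E^s$ determines an evaluation homomorphism $D_k\langle X\rangle\to E$, $f\mapsto f(a)$, which we apply to matrices entrywise. For a square matrix $A$ over $D_k\langle X\rangle$ let
$$O(A)=\{a\in D^s:A(a)\mbox{ is invertible}\}.$$
The sets of this form will be called {\em principal}. Since $O(A)\cap O(B)=O(\diag(A,B))$, finite intersections of principal sets are principal.

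By comparing ranks we see that a square matrix is full whenever it becomes invertible under a homomorphism to a matrix ring over a division ring.

We shall use two results of Cohn. The first of them can be found in \cite[Chapters 4 and 5]{Cohn}.

\begin{lemma}\label{l:free} The ring $D_k\langle X\rangle$ is a subring of a division ring $U$, generated by $D_k\langle X\rangle$, over which all full matrices over $D_k\langle X\rangle$ are invertible. Every ring homomorphism on $D_k\langle X\rangle$ that makes all full matrices invertible extends to $U$.
\end{lemma}

The division ring $U$ is called the {\em free field} on $X$ over $D$. The second result is the classical Specialization Lemma \cite[\S6.2]{Cohn}.

\begin{lemma}\label{l:classical} Every centrally infinite division ring with infinite center has the specialization property.
\end{lemma}

Let $D[t]$ be the polynomial ring in a central variable $t$. It is a left and right Ore domain, and its division ring of fractions $D(t)$ has center $k(t)$, see \cite[\S2.1]{Cohn}. Any finitely many elements of $D(t)$ have a common left denominator and a common right denominator. Elements of $D$ that are linearly independent over $k$ remain so over $k[t]$ and hence over $k(t)$. Therefore $D(t)$ is centrally infinite if so is $D$. For every $\lambda\in k$ the substitution $t\mapsto\lambda$ is a ring homomorphism $D[t]\to D$.

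\begin{lemma}\label{l:central} Let $M$ be a square matrix over $D[t]$.
\begin{enumerate}
\item If $M(\lambda)$ is invertible for some $\lambda\in k$, then $M$ is invertible over $D(t)$.
\item If $M$ is invertible over $D(t)$, then $M(\lambda)$ is invertible for all but finitely many $\lambda\in k$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. If $M$ is not invertible over $D(t)$, then after clearing right denominators we obtain a nonzero column $z$ over $D[t]$ with $Mz=0$. Dividing $z$ by a power of $t-\lambda$, we can assume that $z(\lambda)\ne0$. But $M(\lambda)z(\lambda)=0$.
\smallskip

2. Choose a nonzero $f\in D[t]$ such that $M'=fM^{-1}$ has entries in $D[t]$. Then $M'(\lambda)M(\lambda)=f(\lambda)I$ for all $\lambda\in k$. Expanding the coefficients of $f$ in a basis of $D$ over $k$, we see that $f$ has only finitely many roots in $k$.
\end{proof}

\section{Two linearization lemmas}\label{s:lin}

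In this section $D$ is a division ring with center $k$. Both lemmas are well known, and we prove them in the exact forms needed below. The first one is a version of Higman's linearization \cite{Hig}.

\begin{lemma}\label{l:lin} For every square matrix $A$ over $D_k\langle x_1,\dots,x_s\rangle$ there exist $N\in\IN$ and $N\times N$ matrices $P_0,\dots,P_s$ over $D$ with the following property. For every division $k$-algebra $E\supseteq D$ and every $v=(v_0,\dots,v_s)\in E^{s+1}$, the matrix
$$P(v)=v_0P_0+v_1P_1+\dots+v_sP_s$$
is invertible if and only if $v_0\ne0$ and $A(v_0^{-1}v_1,\dots,v_0^{-1}v_s)$ is invertible.
\end{lemma}

\begin{proof} Consider the linear system $Az=0$ in unknowns $z_1,\dots,z_n$. The left-hand side of each equation is a sum of terms
$$d_0x_{i_1}d_1\cdots x_{i_l}d_lz_j,\qquad d_0,\dots,d_l\in D.$$
For every such term with $l\ge1$, introduce new unknowns $w_1,\dots,w_l$ and new equations
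$$w_h-x_{i_h}d_hw_{h+1}=0\quad(1\le h<l),\qquad w_l-x_{i_l}d_lz_j=0,$$
and replace the term by $d_0w_1$. Finally, add one more unknown $w$ and the equation $w=0$. The resulting system is square, and its matrix has the form $P_0+x_1P_1+\dots+x_sP_s$. For any values $a\in E^s$ of the variables, the solutions of the two systems are in bijective correspondence. So $P(1,a)$ is invertible if and only if $A(a)$ is.

If $v_0\ne0$, then $P(v)=v_0P(1,v_0^{-1}v_1,\dots,v_0^{-1}v_s)$. If $v_0=0$, then the row of $P(v)$ corresponding to the equation $w=0$ vanishes.
\end{proof}

A {\em rational expression} in a variable $x$ over $D$ is a formal expression built from $x$ and elements of $D$ by sums, products and inverses. It is {\em defined} at $y\in D$ if its evaluation at $x=y$ does not require inverting zero.

\begin{lemma}\label{l:rational} The set of points of $D$ at which a rational expression is defined is principal.
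\end{lemma}

\begin{proof} By induction we assign to every expression $f$ a square matrix $A$ over $D_k\langle x\rangle$, a row $u$ and a column $v$ over $D$ such that $f$ is defined exactly on $O(A)$, and $f(y)=uA(y)^{-1}v$ for all $y\in O(A)$.

If $f\in D\cup\{x\}$, then $f$ is the upper right entry of the inverse of $\left(\begin{smallmatrix}1&-f\\0&1\end{smallmatrix}\right)$. Let $(A,u,v)$ and $(A',u',v')$ be assigned to $f$ and $f'$. To $f+f'$ and $ff'$ we assign, respectively,
$$\left(\begin{pmatrix}A&0\\0&A'\end{pmatrix},\ (u\;\;u'),\ \begin{pmatrix}v\\v'\end{pmatrix}\right)\quad\mbox{and}\quad
\left(\begin{pmatrix}A&-vu'\\0&A'\end{pmatrix},\ (u\;\;0),\ \begin{pmatrix}0\\v'\end{pmatrix}\right).$$
Now put $B=\left(\begin{smallmatrix}A&v\\-u&0\end{smallmatrix}\right)$. For $y\in O(A)$, the Schur complement of $A(y)$ in $B(y)$ equals $f(y)$. Hence $B(y)$ is invertible if and only if $f(y)\ne0$, and in this case the lower right entry of $B(y)^{-1}$ is $f(y)^{-1}$. To $f^{-1}$ we assign $\diag(A,B)$, together with the row and the column that select the lower right entry.
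\end{proof}

\section{The truncated nullity}\label{s:null}

In this and the next section we fix a prime $p$ and a power $q>1$ of $p$. For a division ring $E$ of characteristic $p$ and $m\in\IN$, let
$$R_m(E)=E[\e_1,\dots,\e_m]/(\e_1^q,\dots,\e_m^q),$$
where the variables $\e_1,\dots,\e_m$ are central. The monomials $\e^\alpha$ with $\alpha\in\{0,\dots,q-1\}^m$ form a basis of $R_m(E)$ over $E$.

Given $N\times N$ matrices $M_1,\dots,M_m$ over $E$, consider the operator $T$ of left multiplication by $\sum_{h=1}^m\e_hM_h$ on the right $E$-space $R_m(E)^N$. The number
$$\nu(M_1,\dots,M_m)=q^{-m}\nul(T)$$
will be called the {\em truncated nullity} of the family $(M_1,\dots,M_m)$. It does not depend on the order of the matrices and does not change when $E$ is enlarged. Elements of $E$ are treated as $1\times1$ matrices. Composition with an invertible operator preserves the nullity, so
\begin{equation}\label{eq:scalar}
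\nu(wy_1C,\dots,wy_mC)=N\cdot\nu(y_1,\dots,y_m)
\end{equation}
for any $y_1,\dots,y_m\in E$, any nonzero $w\in E$ and any invertible $N\times N$ matrix $C$ over $E$.

The proof of the next lemma is the leading term argument which underlies the footprint bound for the number of zeros of polynomials, see \cite{GH}.

\begin{lemma}\label{l:average} If the center of $E$ contains a field $k$ with $q$ elements, then for any $N\times N$ matrices $M_1,\dots,M_m$ over $E$ we have
$$\frac1{q^m}\sum_{a\in k^m}\nul(a_1M_1+\dots+a_mM_m)\le\nu(M_1,\dots,M_m).$$
\end{lemma}

\begin{proof} Let $W$ be the right $E$-space of all functions $k^m\to E^N$. Define an operator $S$ on $W$ by $(Sf)(a)=(\sum_ha_hM_h)f(a)$. Since $S$ acts pointwise,
$$\nul(S)=\sum_{a\in k^m}\nul(a_1M_1+\dots+a_mM_m).$$
Every $f\in W$ has a unique representation $f(a)=\sum_\alpha a^\alpha z_\alpha$, where $\alpha\in\{0,\dots,q-1\}^m$ and $z_\alpha\in E^N$. Let $W_d$ be the subspace of functions of total degree at most $d$ in this representation, and $W_{-1}=\{0\}$. The formula
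$$\pi_d(f)=\sum_{\alpha_1+\dots+\alpha_m=d}\e^\alpha z_\alpha$$
defines a linear map $\pi_d:W_d\to R_m(E)^N$ with kernel $W_{d-1}$. Its image is the homogeneous component of degree $d$.

We have $S[W_d]\subseteq W_{d+1}$ and $\pi_{d+1}(Sf)=T\pi_d(f)$ for all $f\in W_d$. Indeed, if multiplication by $a_h$ produces the power $a_h^q=a_h$, then the resulting monomial has degree at most $d$ and is annihilated by $\pi_{d+1}$, in agreement with $\e_h^q=0$.

Put $K_d=W_d\cap\ker S$. Then $\pi_d$ embeds $K_d/K_{d-1}$ into the homogeneous component of degree $d$ of $\ker T$. Summing the dimensions over $d$, we get $\nul(S)\le\nul(T)$.
\end{proof}

The advantage of the truncated nullity is that it can be estimated with the help of arbitrary central scalars, including transcendental ones.

\begin{lemma}\label{l:merge} Let $m\ge2$ and $M_1,\dots,M_m$ be $N\times N$ matrices over $E$. For every central element $\tau\in E$,
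$$\nu(M_1,\dots,M_m)\le\nu(M_1,\dots,M_{m-2},M_{m-1}+\tau M_m).$$
\end{lemma}

\begin{proof} Put $\eta=\e_m-\tau\e_{m-1}$. Since $q$ is a power of the characteristic, $\eta^q=\e_m^q-\tau^q\e_{m-1}^q$ in the polynomial ring. Therefore $R_m(E)=R_{m-1}(E)[\eta]/(\eta^q)$ and
$$R_m(E)^N=\bigoplus_{i=0}^{q-1}\eta^iR_{m-1}(E)^N.$$
Observe that
$$\sum_{h=1}^m\e_hM_h=\Big(\sum_{h=1}^{m-2}\e_hM_h+\e_{m-1}(M_{m-1}+\tau M_m)\Big)+\eta M_m.$$
Let $T'$ be the operator of multiplication by the matrix in the large parentheses on $R_{m-1}(E)^N$. With respect to the above decomposition, $T$ is block triangular and has $q$ diagonal blocks, all equal to $T'$. Hence $\nul(T)\le q\nul(T')$. It remains to divide by $q^m$.
\end{proof}

\section{Linear forms of small truncated nullity}\label{s:small}

If $E$ is commutative, then $(\sum_j\e_jy_j)^q=0$ and hence $\nu(y_1,\dots,y_r)\ge\frac1q$ for all $y_1,\dots,y_r\in E$. In this section we show that for centrally infinite division rings with infinite center there is no positive lower bound.

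\begin{lemma}\label{l:small} Let $E$ be a centrally infinite division ring of characteristic $p$ with infinite center $K$. For every integer $r>4$ there exist $y_1,\dots,y_r\in E$ such that $\nu(y_1,\dots,y_r)\le2/\sqrt r$.
\end{lemma}

\begin{proof} Let $Q=\{0,\dots,q-1\}^r\subseteq\IZ^r$ and let $e_1,\dots,e_r$ be the standard basis of $\IZ^r$. Consider the bipartite graph $\Gamma$ on two copies of $Q$, in which a vertex $\alpha$ of the first copy is adjacent to all vertices of the second copy that have the form $\alpha+e_j$.

\begin{claim}\label{cl:matching} The graph $\Gamma$ has a matching with at least $q^r(1-2/\sqrt r)$ edges.
\end{claim}

\begin{proof} A point $\alpha\in Q$ has degree $d^+(\alpha)=|\{j:\alpha_j\ne q-1\}|$ in the first copy and degree $d^-(\alpha)=|\{j:\alpha_j\ne0\}|$ in the second one. With respect to the uniform probability on $Q$, both degrees are binomially distributed with mean $\mu=r(1-\frac1q)\ge\frac r2$ and variance at most $\frac r4$. By the Cauchy--Schwarz inequality,
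$$\sum_{\alpha\in Q}|d^\pm(\alpha)-\mu|\le\tfrac12q^r\sqrt r.$$
Let $S$ be a subset of the first copy and $S'$ be the set of its neighbors. Counting the edges that start in $S$, we obtain
$$\mu|S|-\tfrac12q^r\sqrt r\le\sum_{\alpha\in S}d^+(\alpha)\le\sum_{\beta\in S'}d^-(\beta)\le\mu|S'|+\tfrac12q^r\sqrt r.$$
So $|S|-|S'|\le 2q^r/\sqrt r$. By the deficiency form of Hall's theorem \cite{Ore}, a largest matching has $q^r-\max_S(|S|-|S'|)$ edges.
\end{proof}

Fix such a matching, and let $Q_1,Q_2\subseteq Q$ be the sets of its vertices in the first and the second copy. Let $T$ be the $Q\times Q$ matrix over $E_K\langle x_1,\dots,x_r\rangle$ whose entry in row $\beta$ and column $\alpha$ is $x_j$ if $\beta=\alpha+e_j$, and is zero if no such $j$ exists. For $y\in E^r$, the matrix $T(y)$ represents multiplication by $\sum_j\e_jy_j$ in the monomial basis of $R_r(E)$. Let $T_0$ be the square submatrix of $T$ with rows $Q_2$ and columns $Q_1$.

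The following claim uses the familiar relation between matchings and determinants with independent entries, see \cite{Ed}.

\begin{claim}\label{cl:full} The matrix $T_0$ is full.
\end{claim}

\begin{proof} Let $G=(\IZ/q\IZ)^r$, and let $\bar\alpha\in G$ denote the residue class of $\alpha\in\IZ^r$. Let $F$ be the division ring obtained by adjoining to $E$ independent central variables $w_{j,g}$, where $1\le j\le r$ and $g\in G$. Let $W_j$ be the $G\times G$ matrix over $F$ whose entry in row $g+\bar e_j$ and column $g$ is $w_{j,g}$ for every $g\in G$, and whose other entries are zero. Sending $x_j$ to $W_j$ and the elements of $E$ to scalar matrices, we obtain a homomorphism from $E_K\langle x_1,\dots,x_r\rangle$ to the ring of $G\times G$ matrices over $F$. It suffices to check that the image $T_0(W)$ of $T_0$ is invertible.

As a matrix over $F$, it has columns $(\alpha,g)\in Q_1\times G$ and rows $(\beta,h)\in Q_2\times G$. Its entry is $w_{j,g}$ if $(\beta,h)=(\alpha+e_j,g+\bar e_j)$, and all other entries are zero. In particular, $h-\bar\beta=g-\bar\alpha$ for every nonzero entry. So $T_0(W)$ splits into a direct sum of $Q_2\times Q_1$ blocks, indexed by the values $c\in G$ of this difference.

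In the block with index $c$, the edge from $\alpha$ to $\alpha+e_j$ carries the variable $w_{j,c+\bar\alpha}$. As the map $\alpha\mapsto\bar\alpha$ is injective on $Q$, distinct edges carry distinct variables. Consequently, no cancellation occurs in the determinant of the block, computed in the commutative polynomial ring over $\IF_p$ in these variables. The chosen matching contributes a nonzero monomial to this determinant. Hence all blocks are invertible.
\end{proof}

By Claim~\ref{cl:full} and Lemma~\ref{l:classical}, there exists $y\in E^r$ such that $T_0(y)$ is invertible. Then $\nul(T(y))\le q^r-|Q_1|\le2q^r/\sqrt r$, which is the required inequality.
\end{proof}

\section{A descent lemma}\label{s:descent}

\begin{lemma}\label{l:descent} Let $D$ be an infinite division ring with center $k$ and $A$ be a square matrix over $D_k\langle x_1,\dots,x_s\rangle$. If $A(b)$ is invertible for some $b\in D(t)^s$, then $A(a)$ is invertible for some $a\in D^s$.
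\end{lemma}

\begin{proof} Let $P(v)=\sum_{i=0}^sv_iP_i$ be the $N\times N$ matrix given by Lemma~\ref{l:lin}. Put $\hat b=(1,b_1,\dots,b_s)$. The matrix $C=P(\hat b)$ is invertible, and it suffices to find $v\in D^{s+1}$ such that $P(v)$ is invertible. Note that the map $P$ is additive and $P(uv)=uP(v)$ for all $u\in D(t)$ and $v\in D(t)^{s+1}$. We consider two cases.
\smallskip

1. The center $k$ is infinite. Choose a nonzero $w\in D[t]$ such that $u=w\hat b$ belongs to $D[t]^{s+1}$. The matrix $P(u)=wC$ is invertible over $D(t)$. By Lemma~\ref{l:central}(2), the matrix $P(u(\lambda))$ is invertible for some $\lambda\in k$.
\smallskip

2. The center $k$ is finite. We use the truncated nullity with $q=|k|$. Being infinite, $D$ is centrally infinite. Hence $D(t)$ is a centrally infinite division ring with infinite center $k(t)$. Take an integer $r>4N^2$. By Lemma~\ref{l:small}, there exist $y_1,\dots,y_r\in D(t)$ such that
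$$\nu(y_1,\dots,y_r)<\frac1N.$$
Choose a nonzero $w\in D[t]$ such that $wy_j\hat b\in D[t]^{s+1}$ for all $j\le r$. For a sufficiently large $d\in\IN$ we can write
$$wy_j\hat b=\sum_{l=0}^{d-1}t^lv_{j,l},\quad\mbox{where $v_{j,l}\in D^{s+1}$.}$$
The $rd$ matrices $M_{j,l}=P(v_{j,l})$ have entries in $D$ and satisfy
$$\sum_{l=0}^{d-1}t^lM_{j,l}=P(wy_j\hat b)=wy_jC.$$

The truncated nullity of the family $(M_{j,l})_{j,l}$ can be computed over $D(t)$, where the elements $t^l$ are central. For every $j$ and every $l\ge1$, apply Lemma~\ref{l:merge} to delete the matrix $M_{j,l}$ and add $t^lM_{j,l}$ to the matrix with index $(j,0)$. Together with (\ref{eq:scalar}), this gives
$$\nu\big((M_{j,l})_{j,l}\big)\le\nu(wy_1C,\dots,wy_rC)=N\cdot\nu(y_1,\dots,y_r)<1.$$
By Lemma~\ref{l:average}, the average nullity of the matrices $\sum_{j,l}c_{j,l}M_{j,l}$ over all $c\in k^{rd}$ is less than $1$. Since nullities are integers, one of these matrices is invertible. It equals $P(v)$ for $v=\sum_{j,l}c_{j,l}v_{j,l}\in D^{s+1}$.
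\end{proof}

\section{The main result}\label{s:main}

The following theorem contains Theorem~\ref{t:main}.

\begin{theorem}\label{t:full} Let $D$ be an infinite division ring with center $k$ and $X=\{x_1,\dots,x_s\}$. Then
\begin{enumerate}
\item any finitely many nonempty principal subsets of $D^s$ have a common point;
\item every nonempty principal subset of $D$ has cardinality $|D|$;
\item for every square matrix $A$ over $D$, the set $\{y\in D:A-yI\mbox{ is invertible}\}$ has cardinality $|D|$;
\item if $D$ is centrally infinite, then $O(A)\ne\emptyset$ for every full matrix $A$ over $D_k\langle X\rangle$;
\item if $D$ is centrally infinite, then the free field on $X$ over $D$ embeds over $D$ into an ultrapower of $D$;
\item if $D$ is countable, then it admits a non-discrete metrizable ring topology with continuous inversion.
\end{enumerate}
\end{theorem}

We divide the proof into four lemmas, in which $D$ is an infinite division ring with center $k$.

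\begin{lemma}\label{l:irreducible} Any finitely many nonempty principal subsets of $D^s$ have a common point, and every nonempty principal subset of $D$ has cardinality $|D|$.
\end{lemma}

\begin{proof} It suffices to consider two sets $O(A)$ and $O(B)$. Take $a\in O(A)$ and $b\in O(B)$, and put $c=a+t(b-a)\in D[t]^s$. The matrix $A(c)$ is invertible at $t=0$, and $B(c)$ is invertible at $t=1$. By Lemma~\ref{l:central}(1), both are invertible over $D(t)$. Lemma~\ref{l:descent}, applied to $\diag(A,B)$, yields a point of $O(A)\cap O(B)$.

Now let $O=O(A)$ be a nonempty principal subset of $D$. For every $d\in D$ the set $d-O=O(A(d-x))$ is nonempty and principal, so it meets $O$. Therefore $D=O+O$ and hence $|O|=|D|$.
\end{proof}

\begin{lemma}\label{l:eigen} For every square matrix $A$ over $D$, the set $O(A-xI)$ has cardinality $|D|$.
\end{lemma}

\begin{proof} If $z$ is a nonzero column over $D[t]$, then $(A-tI)z$ has larger degree than $z$ and hence is nonzero. So $A-tI$ is invertible over $D(t)$. By Lemma~\ref{l:descent}, the set $O(A-xI)$ is nonempty, and Lemma~\ref{l:irreducible} applies.
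\end{proof}

\begin{lemma}\label{l:spec} If $D$ is centrally infinite, then $D$ has the specialization property, and the free field $U$ on $X$ over $D$ embeds over $D$ into an ultrapower of $D$.
\end{lemma}

\begin{proof} The field $k$ is central in $U$, because it commutes with the generating subring $D_k\langle X\rangle$. So $U(t)$ is a $k(t)$-algebra containing $D(t)$ and $X$, and we have an evaluation homomorphism
$$D(t)_{k(t)}\langle X\rangle\to U(t).$$
Let $A$ be a full matrix over $D_k\langle X\rangle$. By Lemma~\ref{l:free}, it is invertible over $U\subseteq U(t)$. Hence $A$ is also full as a matrix over $D(t)_{k(t)}\langle X\rangle$. The division ring $D(t)$ is centrally infinite and has infinite center. By Lemma~\ref{l:classical}, the matrix $A(b)$ is invertible for some $b\in D(t)^s$, and by Lemma~\ref{l:descent}, $O(A)\ne\emptyset$.

By Lemma~\ref{l:irreducible}, there exists an ultrafilter $\mathcal U$ on $D^s$ containing the sets $O(A)$ for all full matrices $A$. Assigning to each generalized polynomial the function $D^s\to D$ that it defines, we obtain a homomorphism from $D_k\langle X\rangle$ to the ultrapower of $D$ by $\mathcal U$. This homomorphism restricts to the diagonal embedding on $D$ and makes every full matrix invertible. By Lemma~\ref{l:free}, it extends to $U$, and the extension is injective because $U$ is a division ring.
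\end{proof}

The last lemma follows the inductive method of Markov \cite{Markov}, which was used for rings in \cite{Kil} and \cite{Arn}. Lemma~\ref{l:irreducible} allows us to include the inversion among the operations.

\begin{lemma}\label{l:top} If $D$ is countable, then it admits a non-discrete metrizable ring topology with continuous inversion.
\end{lemma}

\begin{proof} Let $D=\{d_i:i\in\w\}$. For $n\in\w$ and a set $S\subseteq D\setminus\{-1\}$, put
$$\Phi_n(S)=\{0\}\cup S\cup\{a-b,\ ab,\ d_ia,\ ad_i,\ (1+a)^{-1}-1:\ a,b\in S,\ i\le n\}.$$
A sequence $(y_0,\dots,y_{m-1})\in D^m$ will be called {\em admissible} if the downward recursion
$$V^m_m=\{0\},\qquad V^m_n=\{y_n\}\cup\Phi_n(V^m_{n+1})\quad(n=m-1,\dots,0)$$
never produces a set containing $-1$. The empty sequence is admissible.

\begin{claim}\label{cl:extend} For every admissible sequence $(y_0,\dots,y_{m-1})$ there exists a nonzero $y\in D$ such that $(y_0,\dots,y_{m-1},y)$ is admissible.
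\end{claim}

\begin{proof} Carry out the recursion formally for the sequence $(y_0,\dots,y_{m-1},x)$, where $x$ is a variable. This gives a finite set $F$ of rational expressions in $x$. The sequence $(y_0,\dots,y_{m-1},y)$ is admissible if and only if all expressions $(1+f)^{-1}$ with $f\in F$ are defined at $y$. By Lemma~\ref{l:rational}, the set $O$ of such elements $y$ is principal.

For $y=0$ we have $V^{m+1}_m=\{0\}\cup\Phi_m(\{0\})=\{0\}=V^m_m$, and hence $V^{m+1}_n=V^m_n$ for all $n\le m$. Thus $0\in O$. By Lemma~\ref{l:irreducible}, the set $O$ is infinite.
\end{proof}

Using Claim~\ref{cl:extend}, choose a sequence $(y_n)_{n\in\w}$ of nonzero elements all of whose initial segments are admissible. Since the operations $\Phi_n$ are monotone, $V^m_n\subseteq V^{m+1}_n$ whenever $n\le m$. Put $V_n=\bigcup_{m\ge n}V^m_n$. For every $n\in\w$ we have
\begin{itemize}
\item[(a)] $\{0,y_n\}\cup V_{n+1}\subseteq V_n$ and $-1\notin V_n$;
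\item[(b)] $V_{n+1}-V_{n+1}\subseteq V_n$ and $V_{n+1}V_{n+1}\subseteq V_n$;
\item[(c)] $d_iV_{n+1}\cup V_{n+1}d_i\subseteq V_n$ for all $i\le n$;
\item[(d)] $(1+V_{n+1})^{-1}\subseteq1+V_n$.
\end{itemize}
By (a)--(c), the sets $V_n$ form a neighborhood base at zero for a ring topology on $D$. Their intersection is an ideal that does not contain $-1$, so it equals $\{0\}$. The topology is therefore Hausdorff. Being a first-countable group topology, it is metrizable. It is not discrete, since $0\ne y_n\in V_n$ for all $n$. By (d), the inversion is continuous at $1$. The formula $z^{-1}=(a^{-1}z)^{-1}a^{-1}$ shows that it is continuous at every nonzero point $a$.
\end{proof}

Lemmas~\ref{l:irreducible}--\ref{l:top} complete the proof of Theorem~\ref{t:full}.

\section{Some remarks and open problems}\label{s:final}

\begin{remark}{\rm Theorem~\ref{t:full}(5) gives the theorem on generalized rational identities with no restriction on the center. Namely, let $D$ be centrally infinite and $f$ be a rational expression in $x_1,\dots,x_s$ with coefficients in $D$. If $f$ represents a nonzero element of the free field, then by \L o\'s's theorem it is defined and nonzero at some point of $D^s$.}
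\end{remark}

The proof of Descent Lemma~\ref{l:descent} relies on noncommuting coefficients in Lemma~\ref{l:small}, and gives little control over the location of the resulting point. This leaves the following questions, which our argument does not answer.

\begin{question} Let $A$ be a square matrix over a division ring $D$ and $K$ be an infinite commutative subfield of $D$. Is $A-yI$ invertible for some $y\in K$?
\end{question}

\begin{problem} Let $D$ be an infinite division ring with finite center and $H$ be a non-central subnormal subgroup of its multiplicative group. Does every nonempty principal subset of $D^s$ meet $H^s$?
\end{problem}

\end{document}
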